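\documentclass{article}
\usepackage{amssymb,amsmath}

\newcounter{punct}[section]
\renewcommand{\thepunct}{\thesection.\arabic{punct}}
\def\punct{\refstepcounter{punct}\thepunct.\ }
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\sm{\smallskip}
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\C{\mathbb C}
\def\SL{\mathrm{SL}}\def\GL{\mathrm{GL}}
\def\Ind{\operatorname{Ind}}\def\im{\operatorname{im}}\def\tr{\operatorname{tr}}
\def\Row{\mathrm{Row}}\def\Col{\mathrm{Col}}
\def\fo{\mathfrak o}\def\fm{\mathfrak m}\def\fn{\mathfrak n}\def\fU{\mathfrak U}
\def\cA{\mathcal A}\def\cM{\mathcal M}\def\cN{\mathcal N}\def\cZ{\mathcal Z}
\def\Av{\mathsf M}\def\vp{\varpi}\def\wh{\widehat}
\def\la{\langle}\def\ra{\rangle}
\def\le{\leqslant}\def\ge{\geqslant}
\def\epsilon{\varepsilon}\def\phi{\varphi}

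\begin{document}

\begin{center}
{\bf\Large Unitary representations of matrix groups

\medskip

over non-Archimedean Banach algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small Let $F$ be a complete non-Archimedean field of characteristic $0$ that is not locally compact, for instance $\C_p$. We describe the unitary representations of $\SL(n,A)$, $n\ge3$, for every separable commutative Banach $F$-algebra $A$, in particular of $p$-adic loop groups and current groups. For $n=\infty$ the algebra may be noncommutative. Every representation is canonically induced from a measurable family of discrete quotients of open subgroups. If $A=F$ and the residue field is infinite, we determine exactly which inducing data occur.}

\section{Introduction}

{\bf\punct Notation and definitions.}
a) {\sc Fields.} Throughout the paper $F$ is a field of characteristic $0$ that is complete with respect to a nontrivial non-Archimedean absolute value and is {\it not locally compact}. Examples are $\C_p$, the completed maximal unramified extension of $\Q_p$, and the completion of $\Q_p(t)$ in the Gauss norm. Let $O$ be the ring of integers and $\fm$ its maximal ideal. Fix a nonzero $\vp\in\fm$. If $O/\fm$ is infinite, we set $\fo:=O$. Otherwise the value group is dense, and we set $\fo:=\fm$.

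\sm

b) {\sc Groups.} Let $A$ be a unital non-Archimedean Banach $F$-algebra with unit ball $A_0$. We write $e_j$ for the basis columns, $e_j^t$ for the basis rows, $E_{ij}=e_ie_j^t$, and $e_{ij}(a)=1+aE_{ij}$ for $i\ne j$. The letter $G$ denotes one of the following groups.

\sm

{\it Case I.} $G=\SL(n,A)$, where $3\le n<\infty$ and $A$ is commutative.

{\it Case II.} $n=\infty$, $A$ is arbitrary, and $G$ is generated by all $e_{ij}(a)$.

\sm

For the algebra $A=F\la t,t^{-1}\ra$ of analytic functions on the unit circle we get a loop group. Algebras of continuous or analytic functions on other spaces give current groups. Case II contains $\SL(\infty,\C_p)$.

\sm

c) {\sc Discs.} For a matrix $x$ with $x^2=0$ and $1+Fx\subset G$ we set
$$D(x):=\{1+tx:\ t\in\fo\}.$$
Let $\cN$ be the set of all matrices $g\,(aE_{12})\,g^{-1}$, where $a\in A$, $g\in G$. The groups $D(N)$ with $N\in\cN$ are called {\it discs}. A subgroup is {\it elementary} if it is generated by discs. For $X\subset A$ let $G[X]$ be the group generated by the discs $hD(aE_{12})h^{-1}$, where $a\in X$, $h\in\SL(n,\Z)$. It contains $D(aE_{ij})$ for all $a\in X$, $i\ne j$.

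\sm

d) {\sc The topology.} As a base of neighborhoods of $1$ we take the subgroups
$$K_m:=G[\vp^mA_0],\qquad m=1,2,\dots$$
By Lemma \ref{l:suslin} below this is a group topology. It is at least as fine as the norm topology. For commutative $A$ the two topologies coincide, by the Gauss decomposition and the identity
\begin{equation}
\begin{pmatrix}1&a\\0&1\end{pmatrix}\begin{pmatrix}1&0\\b&1\end{pmatrix}=
\begin{pmatrix}1&0\\b/\lambda&1\end{pmatrix}\begin{pmatrix}\lambda&0\\0&\lambda^{-1}\end{pmatrix}\begin{pmatrix}1&a/\lambda\\0&1\end{pmatrix},
\qquad \lambda=1+ab.
\label{eq:gauss}
\end{equation}

All representations are strongly continuous. For a unitary representation $\rho$ of $G$ in a Hilbert space $H$ we denote by $H_m$ the space of $K_m$-fixed vectors, and by $P(x)$ the projector onto the $D(x)$-fixed vectors. The union of the $H_m$ is dense, since the shortest vector in the closed convex hull of a $K_m$-orbit is fixed.

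\sm

{\bf\punct Preliminary remarks.}
Tsankov \cite{Tsa} proved that irreducible unitary representations of oligomorphic groups come by induction from finite quotients of open subgroups. Neretin \cite{Ner} found these subgroups and quotients for $\GL(\infty,\Z_p)$, as a step towards a representation theory of infinite-dimensional $p$-adic groups. His group has small open-and-bounded structure at every level: it is a projective limit of groups with finitely many double cosets modulo each open subgroup.

Our groups have no such finiteness. They are unbounded, and their open subgroups have infinite discrete quotients such as $\SL(n,\overline{\mathbb F}_p)$. So a description of representations can only mean a reduction to discrete groups. It also requires a wider notion of induction, which we now define.

Let $A$ be separable, and let $G_0\subset G$ be a countable dense subgroup. Denote by $\fU$ the set of open subgroups of $G$, with $G$ acting by conjugation. The map $U\mapsto U\cap G_0$ identifies $\fU$ with the Borel subset of $\{0,1\}^{G_0}$ formed by the subgroups containing some $G_0\cap K_m$. The orbits of $G$ on $\fU$ are countable. A {\it discrete bundle} $\tau$ consists of:

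\sm

$\bullet$ the class of a quasi-invariant measure $\mu$ on $\fU$;

$\bullet$ a measurable field of nonzero separable Hilbert spaces $H_U$, defined on an invariant set of full measure;

$\bullet$ unitary operators $\tau(g,U):H_U\to H_{gUg^{-1}}$, measurable in $U$, such that
$$
\tau(gh,U)=\tau(g,hUh^{-1})\,\tau(h,U),\qquad \tau(g,U)=1\quad\text{for $g\in U$}.
$$

The {\it induced representation} $\Ind\tau$ acts in $\int^\oplus H_U\,d\mu(U)$ by the operators $\tau(g,U)$ multiplied by square roots of Radon--Nikodym derivatives. It is continuous, because sections supported by $\{U\supset K_m\}$ are $K_m$-fixed. A {\it morphism} $\tau\to\tau'$ is a bounded measurable equivariant field of operators $H_U\to H'_U$, defined almost everywhere on the part of $\fU$ where $\mu$ and $\mu'$ are equivalent.

Let $\wh U$ be the normalizer of $U$. If $\mu$ lives on the orbit of $U$, then $\tau$ is just a representation $\sigma$ of the countable discrete group $\wh U/U$, and $\Ind\tau=\Ind_{\wh U}^G\sigma$.

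\sm

{\bf\punct The statements.}

\begin{theorem}
\label{th:main}
Let $A$ be separable.

{\rm a)} To each unitary representation $\rho$ of $G$ in a separable Hilbert space there corresponds a canonical discrete bundle $\tau_\rho$ such that $\rho\simeq\Ind\tau_\rho$. Its measure is concentrated on elementary subgroups.

{\rm b)} The intertwining operators $\rho\to\rho'$ are exactly the morphisms $\tau_\rho\to\tau_{\rho'}$. Hence $\rho$ is irreducible if and only if $\tau_\rho$ has only scalar endomorphisms, and $\rho\simeq\rho'$ if and only if $\tau_\rho\simeq\tau_{\rho'}$.
\end{theorem}

Up to a bounded error, the points of $\fU$ are given by open subrings of $A$. Subalgebras below need not contain $1$.

\begin{proposition}
\label{pr:open}
For a subgroup $U\supset K_m$ there is an open $O$-subalgebra $\fn\subset A$ such that $G[\fn]\subset U$ and, for each $g\in U$, all matrices $gE_{ij}g^{-1}$ have entries in $\vp^{-c}\fn$. The number $c$ depends only on $m$ and $G$.
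\end{proposition}

We call a discrete bundle {\it cuspidal} if $\mu$ is concentrated on elementary subgroups and the following holds for every disc $D$: for almost all $U$ such that $D\subset\wh U$ and $D\not\subset U$, the space $H_U$ has no nonzero $D$-fixed vectors.

\begin{theorem}
\label{th:field}
Let $G=\SL(n,F)$, $3\le n\le\infty$, and let the residue field be infinite.

{\rm a)} In every unitary representation of $G$ the projectors $P(N)$, $N\in\cN$, commute.

{\rm b)} Let $F$ be separable. Then $\tau\mapsto\Ind\tau$ is a bijection from isomorphism classes of cuspidal bundles to equivalence classes of unitary representations of $G$ in separable spaces. Its inverse is $\rho\mapsto\tau_\rho$.
\end{theorem}

In particular, an irreducible cuspidal representation $\sigma$ of $\wh U/U$ induces an irreducible representation of $G$, and the latter determines the pair $(U,\sigma)$ up to conjugacy.

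\begin{corollary}
\label{cor:discrete}
Let $F$ be discretely valued with a countably infinite residue field, and $3\le n<\infty$. Every nontrivial irreducible unitary representation of $\SL(n,F)$ is, after a conjugation by $\GL(n,F)$, induced from a representation of $\SL(n,O)$ that factors through some $\SL(n,O/\fm^k)$.
\end{corollary}

The most interesting representations of real loop groups are projective \cite{PS}. The next theorem shows that in our case projective representations also have systems of imprimitivity.

\begin{theorem}
\label{th:proj}
Let $\rho$ be a projective unitary representation of $G$ in $H$. There is a canonical commutative von Neumann subalgebra of $\rho(G)''$, normalized by $\rho(G)$, that contains projectors $\wh Z_m\to1$ with the following properties. The space $\wh Z_mH$ lies in the closed span of the finite-dimensional invariant subspaces of some $K_\ell$. Moreover, $\wh Z_m\ne1$ for all $m$, unless all $e_{ij}(a)$ act by scalars.
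\end{theorem}

Theorems \ref{th:main} and \ref{th:proj} rest on one estimate, which needs no separability.

\begin{theorem}
\label{th:estimate}
For each $m$ there is $\ell=\ell(m)$ such that in every unitary representation of $G$
$$P(N_1)\cdots P(N_r)\,H_m\subset H_\ell\qquad\text{for all $r$ and all $N_1,\dots,N_r\in\cN$.}$$
\end{theorem}

{\sc Remark.} Theorem \ref{th:main} fails for $\SL(n,\Q_p)$, because of the principal series. It also fails for $n=2$, because of Ismagilov's spherical representations \cite{Ism67}. For a general algebra $A$ I do not have a characterization of the bundles $\tau_\rho$ like that in Theorem \ref{th:field}.b. \hfill$\boxtimes$

\sm

{\sc Remark.} Measures without atoms do occur in irreducible representations, see Subsection \ref{ss:example}. \hfill$\boxtimes$

\sm

{\bf\punct Remarks. Earlier work.}

\sm

a) Ismagilov started the study of $\SL(n,F)$ over fields that are not locally compact. He found spherical functions \cite{Ism67}, \cite{Ism69}, \cite{Ism70}, and examined induced representations \cite{Ism69} and representations of $\SL(2,F)$ \cite{Ism73}\footnote{I could not consult the full texts of these papers, so some overlap with the case $A=F$, $n<\infty$ of our statements is possible.}. This was the first appearance of a multiplication of double cosets, see the account in \cite{Ner-build}.

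\sm

b) For groups of infinite rank over a {\it local} field there are Nazarov's Weil representation \cite{Naz}, the semigroups of double cosets of \cite{Ner-build}, the ergodic measures of Bufetov and Qiu \cite{BQ}, and the classification \cite{Ner}. I know of no earlier description of all unitary representations of a $p$-adic loop group or of $\SL(\infty,\C_p)$.

\sm

c) Passing from commuting projectors to induced representations is the method of \cite{Olsh}, \cite{Ner}. It is also the method of Barritault, Jahel and Joseph \cite{BJJ}, who apply it to certain groups that are not oligomorphic. Theorem \ref{th:field}.a is an analog of their dissociation property. For general $A$ we do not prove that the projectors commute, and we use the center of the algebra they generate instead.

\sm

d) Lemma \ref{l:suslin} is a quantitative form of Suslin's proof \cite{Sus} that the elementary group is normal. Restriction to rows and columns is a usual tool in proofs of property (T), see \cite{Sha}. Taking commutators inside the support of a positive definite function is close to Bekka's argument in \cite{Bek}. For $A=F$, $n<\infty$, Proposition \ref{pr:open} is essentially a theorem of Tits, see \cite{Pra}.

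\section{Preliminaries: averaging over discs}

{\bf\punct Generic values of polynomials.}
Every element of $\fo$ is a product of two elements of $\fo$. Since $F$ is not locally compact, we also have:

\sm

$(*)$ for any nonzero $\epsilon\in\fo$ and any $k$, $r$ there are $s_1,\dots,s_k\in\fo$ such that $|s_i-s_j|^r\ge|\epsilon|$ for $i\ne j$.

\sm

Fix a mean $\Av_t$ on bounded functions of $t\in\fo$ that is invariant under the solvable group of maps $t\mapsto\lambda t+s$, where $|\lambda|=1$, $s\in\fo$. Cosets of subgroups of infinite index have mean $0$. In particular this holds for $\{t:|t|<|\vp|\}$. In the weak sense,
$$P(x)=\Av_t\,\rho(1+tx).$$

We call an $F$-linear space $V$ of matrices {\it flat} if $V\cdot V=0$ and $1+V\subset G$. The projectors $P(x)$, $x\in V$, commute. For $X\subset V$ we denote by $P(X)$ the product of all $P(x)$, $x\in X$. It depends only on the $O$-span of $X$.

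\begin{lemma}
\label{l:generic}
Let $Y(t)$ be a finite family of polynomials in $t$ with coefficients in a flat space, and let $X$ be the set of all their coefficients. Then $P(Y(t))\ge P(X)$ for $t\in\fo$, and for each $u\in H$
$$\Av_t\,\|P(Y(t))u-P(X)u\|^2=0.$$
\end{lemma}

{\sc Proof.} It suffices to consider one polynomial $f$, of degree $d$. Fix a nonzero $\epsilon\in\fo$ and take $s_1,\dots,s_k$ from $(*)$ with $r=d(d+1)/2$. By Cramer's rule for the Vandermonde matrix, the $O$-span of any $d+1$ of the vectors $f(t+s_j)$ contains $\epsilon X$. So among the $k$ commuting projectors $P(f(t+s_j))(1-P(\epsilon X))$ any $d+1$ have zero product, and their sum is at most $d$. Averaging over $t$, we get
$$k\,\Av_t\|P(f(t))(1-P(\epsilon X))u\|^2\le d\,\|u\|^2.$$
Since $k$ is arbitrary, this mean is $0$. Therefore
$$\Av_t\|P(f(t))u-P(X)u\|^2\le\|P(\epsilon X)u-P(X)u\|^2 .$$
Finally, $\inf_\epsilon P(\epsilon X)=P(X)$, because $\fo\cdot\fo=\fo$. \hfill$\square$

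\sm

{\bf\punct Discs normalizing a flat space.}

\begin{lemma}
\label{l:flat}
Let a disc $D(N)$ normalize a flat space $V$, and let $x\in V$. Then $[N,x]:=Nx-xN$ lies in $V$, and the following holds.

{\rm a)} $P(x)u=P(x)P([N,x])u$ for each joint eigenvector $u$ of $D(N)$.

{\rm b)} $P(N)$ commutes with $P(x)$, and $P(N)P(x)\le P([N,x])$.
\end{lemma}

{\sc Proof.} The polynomial
$$f(t)=(1+tN)\,x\,(1-tN)=x+t[N,x]-t^2NxN$$
takes values in $V$, so its set of coefficients $X$ lies in $V$. The $O$-span of $X$ is $D(N)$-invariant, hence $P(X)$ commutes with $\rho(D(N))$. For an eigenvector $u$ the number
$$\|(P(f(t))-P(X))u\|=\|(P(x)-P(X))\,\rho(1-tN)u\|$$
does not depend on $t$. By Lemma \ref{l:generic} it is $0$. So $P(x)u=P(X)u$, which gives a). It also shows that $P(x)P(N)$ equals the projector $P(X)P(N)$, which gives b). \hfill$\square$

\sm

The main examples of flat spaces are
$$\Row_i:=\sum\nolimits_{j\ne i}AE_{ij},\qquad \Col_j:=\sum\nolimits_{i\ne j}AE_{ij}.$$
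A matrix $e_{rs}(a)$ normalizes $\Row_i$ if $s\ne i$, and it normalizes $\Col_j$ if $r\ne j$.

\sm

{\bf\punct Structure of the paper.}
In Section \ref{s:alg} we attach a subalgebra of $A$ to each vector of $H$. In Section \ref{s:est} we show that, roughly speaking, $P(N)$ kills a vector unless $N$ is bounded with respect to this subalgebra, and we deduce Theorem \ref{th:estimate}. It follows that the algebra generated by the $P(N)$ has a large center. From this center we build $\tau_\rho$ in Section \ref{s:bundle}. Sections \ref{s:field} and \ref{s:proj} treat fields and projective representations.

\section{The algebra of a vector}
\label{s:alg}

For $u\in H$ we set
$$\fn(u):=\{a\in A:\ G[a]\text{ fixes }u\}.$$
For distinct $i$, $r$, $j$ the group commutator of $e_{ir}(a)$ and $e_{rj}(b)$ is $e_{ij}(ab)$. Hence $\fn(u)$ is an $O$-subalgebra. We have $u\in H_m$ if and only if $\fn(u)\supset\vp^mA_0$.

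\sm

{\bf\punct Conjugates of small discs.}

\begin{lemma}
\label{l:suslin}
Let $\fn\subset A$ be an $O$-subalgebra, and let $\Gamma$ be generated by the discs $D(bE_{ij})$, $b\in\fn$, $i\ne j$. Let $g\in G$ and $\theta\in O$ be such that the matrices $\theta\,gE_{ij}g^{-1}$ have entries in $\fn$ for all $i$, $j$. Then
$$g\,G[\theta^3\fn]\,g^{-1}\subset\Gamma.$$
\end{lemma}

{\sc Proof.} First let a column $y$ and a row $\xi$ have entries in $\fo\fn$, with $\xi y=0$ and $\xi_r=0$ for some $r$. Then $1+y\xi\in\Gamma$. Indeed, set $y'=y-e_ry_r$. Then $1+y\xi=(1+e_ry_r\xi)(1+y'\xi)$, and $1+y'\xi$ is the group commutator of $1+y'e_r^t$ and $1+e_r\xi$.

The hypothesis is preserved when we replace $g$ by $gh$, $h\in\SL(n,\Z)$. So we must show that $1+\lambda\lambda'\theta^3\,vaw\in\Gamma$, where
$$\lambda,\lambda'\in\fo,\qquad a\in\fn,\qquad v=ge_1,\qquad w=e_2^tg^{-1}.$$

In Case II the entries of $v$ and $w$ are entries of $gE_{1r}g^{-1}$ and $gE_{r2}g^{-1}$ for large $r$. We take $y=\lambda\theta v$, $\xi=\lambda'\theta^2aw$.

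In Case I let $z=e_1^tg^{-1}$. Since $wv=0$ and $zv=1$, we have
$$w=\sum\nolimits_{i<j}\xi_{ij},\qquad \xi_{ij}:=(w_iz_j-w_jz_i)(v_je_i^t-v_ie_j^t),\qquad \xi_{ij}v=0.$$
Therefore
$$1+\lambda\lambda'\theta^3\,vaw=\prod\nolimits_{s}\prod\nolimits_{i<j}\bigl(1+(\lambda\theta z_sv)(\lambda'\theta^2av_s\xi_{ij})\bigr).$$
The matrices $\theta vz$ and $\theta vw$ have entries in $\fn$, and $n\ge3$. So each factor has the form $1+y\xi$ considered above. \hfill$\square$

\sm

{\bf\punct Cutting a vector by projectors.}
Let $\cA_{ij}$ be the commutative von Neumann algebra generated by all $P(aE_{ij})$, $a\in A$.

\begin{lemma}
\label{l:cut}
Let $u\in\cA_{ij}H_m$. Then $u\in H_{12m}$. If $P(aE_{ij})u=u$, then $\vp^{12m}a\in\fn(u)$.
\end{lemma}

{\sc Proof.} If $(r,s)\ne(j,i)$, then $D(bE_{rs})$ normalizes $\Row_i$ or $\Col_j$, and $P(bE_{rs})$ commutes with $\cA_{ij}$ by Lemma \ref{l:flat}. So these discs fix $u$ for $b\in\vp^mA_0$. One commutator gives the remaining position $(j,i)$. Thus the $O$-algebra
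$$\fn:=\{b:\ D(bE_{rs})\text{ fixes $u$ for all }r\ne s\}$$
contains $\vp^{2m}A_0$. Suppose that $D(aE_{ij})$ fixes $u$. A commutator with a suitable $D(\vp^{2m}E_{rs})$ changes one of the indices $i$, $j$, and any position is reached in at most three steps. Hence $\vp^{6m}a\in\fn$. Lemma \ref{l:suslin} with $g=1$, $\theta=\vp^{2m}$ gives $\vp^{6m}\fn\subset\fn(u)$. \hfill$\square$

\sm

We say that $u$ {\it avoids} $a\in A$ if $u$ is orthogonal to all $G[a]$-fixed vectors. This holds if $P(aE_{12})u=0$. If $u$ avoids $\lambda a$ with $\lambda\in O$, then it avoids $a$. Neither this relation nor $\fn(u)$ changes when $u$ is replaced by $\rho(h)u$, $h\in\SL(n,\Z)$.

\begin{lemma}
\label{l:avoid}
Let $u\in H_m$. Let $x$ belong to some $\Row_i$ or $\Col_j$ and have an entry $a$ such that $u$ avoids $\vp^{13m}a$. Then $P(x)u=0$.
\end{lemma}

{\sc Proof.} Let $x\in\Row_i$, $a=x_{ir}$, and take $s\ne i,r$. We have $[\vp^mE_{rs},x]=-\vp^maE_{is}$. By Lemma \ref{l:flat}.a, $P(x)u=P(x)u_1$, where $u_1=P(\vp^maE_{is})u$. By Lemma \ref{l:cut}, $\vp^{13m}a\in\fn(u_1)$. Hence $\|u_1\|^2=\la u_1,u\ra=0$. Columns are treated in the same way. \hfill$\square$

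\section{Products of projectors}
\label{s:est}

This section proves Theorem \ref{th:estimate}. Set $\cA:=\cA_{12}$, and for $X\subset A$ set $q(X):=P(XE_{12})\in\cA$. The main step is the following statement.

\begin{proposition}
\label{pr:bound}
For each $m$ there is $C=C(m)$ such that for all $u\in H_m$ and $N\in\cN$
$$\|P(N)u\|\le\|q(\vp^CX)u\|,\qquad\text{where $X$ is the set of entries of $N$.}$$
\end{proposition}

Put $k=12m$. It suffices to prove that
\begin{equation}
u\in\cA H_m,\quad q(\vp^CX)u=0\qquad\Longrightarrow\qquad P(N)u=0.
\label{eq:goal}
\end{equation}
By Lemma \ref{l:cut} such a vector lies in $H_k$, and $q(a)u=u$ implies $\vp^ka\in\fn(u)$. We are free to {\it split} $u$, that is, to decompose it by finitely many orthogonal projectors of $\cA$ and treat the summands separately. For instance, if $q(Y)u=0$ for a finite set $Y$, then after a splitting $u$ avoids some $y\in Y$.

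\sm

{\bf\punct Proof of Proposition \ref{pr:bound} in Case II.}
Let $C=14k$. We may assume that $u$ avoids $\vp^CN_{ij}$ for some $i$, $j$. For large $r$ the disc $D(N)$ normalizes $\Col_r$. Let $x=\vp^kE_{jr}$. Then $P(x)u=u$, and $[N,x]=Nx\in\Col_r$ has the entry $\vp^kN_{ij}$. By Lemmas \ref{l:flat} and \ref{l:avoid},
$$P(N)u=P(N)P(x)P(Nx)u=0.\eqno\square$$

{\bf\punct Proof of Proposition \ref{pr:bound} in Case I.}
Now $N=vw$, where $v$ is a column, $w$ is a row, and $wv=0$. The algebra $A$ may contain nilpotents, so a large entry of $N$ can have a small square. We separate the two possibilities.

\sm

{\sc Step 1.} Consider polynomials over $\Q$ of bidegree $(r,r)$ in the variables $(v,w)$, modulo multiples of $wv$. By the Pieri rule they form an irreducible representation of $\SL(n)$, see \cite{FH}, \S15.3. Since $\SL(n,\Z)$ is Zariski dense, this space is spanned by finitely many $\SL(n,\Z)$-translates of $(v_3w_1)^r$.

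Applying this for $r=1,2$, we get a finite set $W\subset\SL(n,\Z)$ and a number $d\ge0$, both independent of $N$, with the following property. Let
$$S:=\{(hNh^{-1})_{31}:\ h\in W\},\qquad S':=\{y^2:\ y\in S\}.$$
Then $\vp^dX$ lies in the $O$-span of $S$, and $\vp^dX\cdot X$ lies in the $O$-span of $S'$. We set
$$\beta=d+15k,\qquad\gamma=\beta+d+k,\qquad\delta=19k+4,\qquad C=3\delta+2\gamma+d.$$

Let $u$ be as in (\ref{eq:goal}). The projectors $q(\vp^jS)$ increase with $j$. They kill $u$ for $j=C-d$ and fix it for large $j$. After a splitting, there is $\alpha>3\delta+2\gamma$ such that
\begin{equation}
q(\vp^\alpha S)u=u,\qquad q(\vp^{\alpha-1}S)u=0.
\label{eq:alpha}
\end{equation}
In particular,
\begin{equation}
\vp^{\alpha+d+k}X\subset\fn(u).
\label{eq:entries}
\end{equation}
After one more splitting, $q(\vp^{\alpha+\beta}S')u$ equals $0$ or $u$.

\sm

{\sc Step 2.} {\it Let $q(\vp^{\alpha+\beta}S')u=0$.} We split $u$ and replace the pair $(N,u)$ by $(hNh^{-1},\rho(h)u)$ with a suitable $h\in W$. Then $u$ avoids $\vp^{\alpha+\beta}N_{31}^2$, while (\ref{eq:entries}) and the inclusion $u\in H_k$ remain valid. Set
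$$\xi=\vp^{\alpha+d+k}(N_{21}e_3^t-N_{31}e_2^t),\qquad x=e_1\xi,\qquad N'=\vp^kE_{13}.$$
By (\ref{eq:entries}), $P(x)u=u$. Since $\xi v=\xi e_1=0$, the space $V=(Av+Ae_1)\xi$ is flat. We have $VN=VN'=0$ and $NV,\,N'V\subset V$, so both $D(N)$ and $D(N')$ normalize $V$. The disc $D(N')$ fixes $u$. Applying Lemma \ref{l:flat} twice, we get
$$P(N)u=P(N)P(x)P(Nx)u=P(N)P(x)P(Nx)P(N'Nx)u.$$
The matrix $N'Nx=\vp^kN_{31}x\in\Row_1$ has the entry $-\vp^{\alpha+d+2k}N_{31}^2$. By Lemma \ref{l:avoid}, $P(N'Nx)u=0$. So $P(N)u=0$.

\sm

{\sc Step 3.} {\it Let $q(\vp^{\alpha+\beta}S')u=u$.} Consider the ring $B=O+\fn(u)$, and note that $\vp^kB\subset\fn(u)$. Both $X$ and $X\cdot X$ lie in $\vp^{-\alpha-\gamma}B$. By (\ref{eq:alpha}), after a splitting and a conjugation we may also assume that
\begin{equation}
\text{$u$ avoids $\vp^{\alpha-1}N_{31}$.}
\label{eq:avoid}
\end{equation}

Set $N^\circ=\vp^{\alpha-\delta}N$. Since $\alpha>3\delta+2\gamma$, all products of two or three entries of $N^\circ$ lie in $B$, and hence so do all longer products. Let $R$ be the unital $O$-algebra generated by these entries, and let $I$ be the ideal of $R$ that they generate. Then $I^2\subset B$.

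Suppose that $P(N)u\ne0$, and let $\phi(g)=\la\rho(g)u,u\ra$. We have
$$\Av_t\,\phi(1+tN^\circ)=\|P(N^\circ)u\|^2\ge\|P(N)u\|^2>0.$$
So $\phi(g_0)\ne0$ for some $g_0=1+t_0N^\circ$ with $|\vp|\le|t_0|\le1$. Next, if $\phi(g)\ne0$, then
$$\Av_t\,\phi\bigl(g^{-1}e_{ij}(t\vp^k)\,g\,e_{ij}(-t\vp^k)\bigr)=\|P(\vp^kE_{ij})\rho(g)u\|^2>0.$$
Using this twice, we find $t_1,t_2\in O$ of absolute value $\ge|\vp|^{k+1}$ such that $\phi$ does not vanish at
$$g_1=g_0^{-1}e_{12}(t_1)\,g_0\,e_{12}(-t_1),\qquad g_2=g_1^{-1}e_{13}(t_2)\,g_1\,e_{13}(-t_2).$$

We compute modulo $I^2$. If $g\equiv1+Y$, where $Y$ has entries in $I$, then
$$g^{-1}e_{ij}(t)\,g\,e_{ij}(-t)\equiv1+t[E_{ij},Y]-t^2Y_{ji}E_{ij}.$$
Thus $g_1\equiv1+Y$, where $Y$ is supported in the union of the first row and the second column, and $Y_{32}=-t_0t_1N^\circ_{31}$. Therefore
$$g_2\equiv1+x,\qquad x=t_2(Y_{32}E_{12}-Y_{11}E_{13}).$$
So $g_2=(1+x)b$ with $b\in\SL(n,B)$.

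Lemma \ref{l:suslin} with $g=b^{-1}$, $\theta=\vp^k$, $\fn=\fn(u)$ shows that $\rho(b)u\in H_{4k}$. Hence $\rho(g_2)u$ is fixed by $D(x')$, where
$$x'=\vp^{4k}(1+x)E_{23}(1-x)=\vp^{4k}(E_{23}+x_{12}E_{13})\in\Col_3.$$
Since $\phi(g_2)\ne0$, we get $P(x')u\ne0$. On the other hand, $\vp^{13k}x'_{13}=\lambda N_{31}$, where $\lambda\in F$ and
$$|\lambda|\ge|\vp|^{\alpha-\delta+19k+3}=|\vp|^{\alpha-1}.$$
By (\ref{eq:avoid}) and Lemma \ref{l:avoid}, $P(x')u=0$. This contradiction proves (\ref{eq:goal}). \hfill$\square$

\sm

{\bf\punct Proof of Theorem \ref{th:estimate}.}
The constant $C$ does not grow when we multiply projectors.

\begin{lemma}
\label{l:iterate}
Let $N_0,\dots,N_r\in\cN$ and $g=(1+t_1N_1)\cdots(1+t_rN_r)$. Let $X\subset A$ be the set of coefficients of the entries of $g^{-1}N_0g$, regarded as polynomials in $t_1,\dots,t_r$. Then for $u\in H_k$ and $C=C(k)$
$$\|P(N_0)P(N_1)\cdots P(N_r)u\|\le\|q(\vp^CX)u\|.$$
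\end{lemma}

{\sc Proof.} For $r=0$ this is Proposition \ref{pr:bound}. Let $r>0$, $u_1=P(N_2)\cdots P(N_r)u$, and $N_0(t)=(1-tN_1)N_0(1+tN_1)$. By induction,
\begin{multline*}
\|P(N_0)P(N_1)u_1\|\le\Av_t\|P(N_0)\rho(1+tN_1)u_1\|=\\
=\Av_t\|P(N_0(t))u_1\|\le\Av_t\|q(\vp^CY(t))u\|,
\end{multline*}
where $Y(t)$ is the family of coefficients attached to $N_0(t),N_2,\dots,N_r$. This is a finite family of polynomials in $t$, and its set of coefficients is $X$. By Lemma \ref{l:generic} the last mean equals $\|q(\vp^CX)u\|$. \hfill$\square$

\sm

Now let $u\in H_m$, $T=P(N_1)\cdots P(N_r)$, $k=12m$, $C=C(k)$. For $i\ne j$ let $X_{ij}$ be the set that Lemma \ref{l:iterate} attaches to the sequence $E_{ij},N_r,\dots,N_1,N_1,\dots,N_r$. Each $u'\in\cA u$ lies in $H_k$, and therefore
$$\|Tu'\|^2=\la P(\vp^kE_{ij})T^*Tu',u'\ra\le\|q(\vp^{C+k}X_{ij})u'\|\,\|u'\|.$$
Replacing $u'$ by $(1-q(\vp^{C+k}X_{ij}))u'$, we see that $Tu'=Tq(\vp^{C+k}X_{ij})u'$ for all $u'\in\cA u$. We apply this successively to all pairs $i\ne j$, passing to a strong limit if $n=\infty$. This gives
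$$Tu=Tu_1,\qquad u_1:=q(\vp^{C+k}X)u,\qquad X:=\bigcup X_{ij}.$$
By Lemma \ref{l:cut} the algebra $\fn(u_1)$ contains $\vp^kA_0$ and $\vp^{C+2k}X$.

Let $g\in D(N_1)\cdots D(N_r)$. For $i\ne j$ the entries of $g^{-1}E_{ij}g$ lie in the $O$-span of $X$. Since $E_{ii}=E_{ij}E_{ji}$, Lemma \ref{l:suslin} applies to $g^{-1}$ with $\fn=\fn(u_1)$, $\theta=\vp^{2C+4k}$. So $\rho(g)u_1\in H_\ell$ for $\ell=6C+13k$. The vector $Tu_1$ lies in the closed convex hull of the vectors $\rho(g)u_1$, and the theorem is proved. \hfill$\square$

\sm

{\bf\punct Proof of Proposition \ref{pr:open}.}
Let $u\in\ell^2(G/U)$ be the delta function of the coset $U$, and let $\fn=\fn(u)$. Then $G[\fn]\subset U$. For $g\in U$, $i\ne j$, and $N=\vp^mgE_{ij}g^{-1}$ we have $P(N)u=u$. By Proposition \ref{pr:bound} and Lemma \ref{l:cut}, the entries of $\vp^{C(m)+12m}N$ lie in $\fn$. For $i=j$ we again write $E_{ii}$ as a product. \hfill$\square$

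\section{The bundle of a representation}
\label{s:bundle}

Here we deduce Theorem \ref{th:main} and Corollary \ref{cor:discrete}. The spaces $A$ and $H$ are separable. For central supports and direct integrals see \cite{Dix}.

\sm

{\bf\punct Central projectors.}
Let $\cM$ be the von Neumann algebra generated by all $P(N)$, $N\in\cN$, and let $\cZ$ be its center. Both are normalized by $\rho(G)$. Since $K_m$ is elementary, the projector onto $H_m$ lies in $\cM$. Its central support $Z_m\in\cZ$ is the projector onto the closed span of $\cM H_m$. By Theorem \ref{th:estimate},
\begin{equation}
H_m\subset Z_mH\subset H_{\ell(m)}.
\label{eq:sandwich}
\end{equation}

Let $R(N)$ be the largest projector of $\cZ$ such that $R(N)\le P(N)$. For $g\in G$ let $R[g]\in\cZ$ be the supremum of the products $R(N_1)\cdots R(N_r)$ over all finite families such that $g$ lies in the group generated by $D(N_1),\dots,D(N_r)$. The following properties are immediate, the last one from (\ref{eq:sandwich}):

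\sm

1) $R[1]=1$ and $R[g]R[h]\le R[gh^{-1}]$;

2) $\rho(g)R[g]=R[g]$;

3) $\rho(h)R[g]\rho(h)^{-1}=R[hgh^{-1}]$;

4) $R[g]\ge Z_m$ for $g\in K_{\ell(m)}$.

\sm

{\bf\punct Proof of Theorem \ref{th:main}.}
a) Let $\Pi$ be the joint spectral measure of the commuting projectors $R[g]$, $g\in G_0$. It is defined on $\{0,1\}^{G_0}$. By 1), 4) and $Z_m\to1$, it is concentrated on $\fU$. We have
$$\Pi\{U\ni g\}=R[g]\qquad\text{for all }g\in G.$$
Indeed, this holds for $g\in G_0$, and after multiplication by $Z_m$ both sides depend only on the coset $gK_{\ell(m)}$. So $\Pi$ does not depend on $G_0$, and by 3) it is equivariant.

Decompose $H=\int^\oplus H_U\,d\mu(U)$ with respect to $\Pi$. By equivariance, $\mu$ is quasi-invariant, and each $\rho(g)$, $g\in G_0$, is given by a field of unitary operators $\tau(g,U)$. By 2), $\tau(g,U)=1$ for almost all $U\ni g$. Since $G_0$ is countable, this identity and the cocycle identity hold everywhere on an invariant set of full measure. As $G=G_0U$, we can extend $\tau$ to $G$ by $\tau(gh,U):=\tau(g,U)$ for $h\in U$. We get a discrete bundle $\tau_\rho$. The continuous representations $\rho$ and $\Ind\tau_\rho$ agree on $G_0$, so they coincide.

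Next,
\begin{equation}
\Pi\{U\supset D(N)\}=R(N).
\label{eq:R}
\end{equation}
Indeed, the left side is the product of the $R[g]$ over a countable dense subset of $D(N)$. So it belongs to $\cZ$ and lies between $R(N)$ and $P(N)$.

The supremum defining $R[g]$ can be taken over countably many families. Hence, by (\ref{eq:R}), for almost all $U$ the group $U\cap G_0$ lies in the subgroup generated by the discs of $U$. This subgroup is open, so it equals $U$.

\sm

b) The image of $1-R(N)$ is the closed span of the spaces
$$P(N_1)\cdots P(N_r)(1-P(N))H.$$
Therefore the construction of $R(N)$, and hence that of $\Pi$, commutes with direct sums. Also $\Pi$ takes values in $\rho(G)''$. Applying these remarks to $\rho\oplus\rho'$, we see that an intertwining operator $T$ satisfies $T\,\Pi(\cdot)=\Pi'(\cdot)\,T$. So $T$ is given by a bounded field of operators $H_U\to H'_U$. Off a null set this field is $G_0$-equivariant, and hence $G$-equivariant. Conversely, every morphism defines an intertwining operator. \hfill$\square$

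\sm

{\bf\punct Proof of Corollary \ref{cor:discrete}.}
Since $\rho$ has no invariant vectors, $\Pi$ is concentrated on proper subgroups $U$. For such $U$ the algebra $\fn$ of Proposition \ref{pr:open} is not $F$, so it lies in $O$. Thus $\|g\|\,\|g^{-1}\|$ is bounded on $U$, and the $O$-span of $U$ is a lattice in the space of matrices.

There are countably many lattices. So $\Pi$ splits $H$ into a direct sum of subspaces that are indexed by lattices and permuted by $G$. By irreducibility, $\rho$ is induced from the stabilizer of one lattice under conjugation. This stabilizer is bounded, so it preserves a lattice in $F^n$. After a conjugation, induction in stages shows that $\rho$ is induced from an irreducible representation of $\SL(n,O)$. That representation has a nonzero vector fixed by a normal congruence subgroup, and so it is trivial on this subgroup. \hfill$\square$

\section{The case of a field}
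\label{s:field}

In this section $A=F$, $\fo=O$, and we prove Theorem \ref{th:field}. Let $N=vw$ and $N'=v'w'$ be nonzero elements of $\cN$, and set
$$c:=\tr NN'=(wv')(w'v).$$

If $c=0$, then $D(N)$ normalizes a flat space containing $N'$. This space is $\{v'\xi:\xi v'=0\}$ if $wv'=0$, and $\{yw':w'y=0\}$ if $w'v=0$.

If $c\ne0$, both discs lie in the copy of $\SL(2,F)$ that acts in $Fv+Fv'$ and fixes $\ker w\cap\ker w'$. We use the basis $v$, $v'/(wv')$. Let $x_+(a)$, $x_-(b)$, $h(\lambda)$ be the upper unitriangular, lower unitriangular and diagonal matrices, as in (\ref{eq:gauss}). Then $1+tN=x_+(t)$ and $1+tN'=x_-(ct)$.

\sm

{\bf\punct Proof of Theorem \ref{th:field}.a.}
Set $P=P(N)$, $Q=P(N')$. For $c=0$ they commute by Lemma \ref{l:flat}.

\sm

{\it Let $0<|c|\le1$.} Put $\Lambda=(1+cO)\cap O^\times$, and let $J$ be the projector onto the $h(\Lambda)$-fixed vectors. The group $h(\Lambda)$ normalizes both discs, so it commutes with $P$ and $Q$, and so does $J$.

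Let $s$ be a unit. Then $1+cst\in\Lambda$ for all $t$ outside a set of mean $0$. Multiplication of $1+cst$ by an element of $\Lambda$ is an affine change of $t$ preserving the mean. Hence $\Av_t\,\rho(h(1+cst))=J$. Non-units $s$ have mean $0$, so (\ref{eq:gauss}) gives
$$QPQP=\Av_s\Av_t\,Q\,\rho\bigl(x_+(t)x_-(cs)\bigr)P=\Av_s\Av_t\,\rho\bigl(h(1+cst)\bigr)QP=JQP.$$
The positive operator $S=PQP$ thus satisfies $S^2=JS$, and so $S^3=S^2$. Hence $S$ is a projector. Then $\|QPu\|=\|PQPu\|$ for all $u$, so $QP=PQP$ is self-adjoint.

\sm

{\it Let $|c|>1$.} Since $n\ge3$, there is a row $\xi\ne0$ with $\xi v=\xi v'=0$. Both discs normalize the flat space $V=(Fv+Fv')\xi$, so $P$ and $Q$ commute with all $P(x)$, $x\in V$. For $x\in Fv\xi$ we have $NN'x=cx$. By Lemma \ref{l:flat}, $QP(x)\le P(N'x)$ and $P\cdot P(N'x)\le P(cx)$. Since $P(cx)\le P(x)$, we get
$$PQ\,P(x)=PQ\,P(cx).$$
So $PQ\,P(c^jv\xi)$ does not depend on $j\in\Z$. As $j\to-\infty$, the last factor tends to $1$. As $j\to+\infty$, it tends to a conjugate of $q(F)$. By Lemma \ref{l:cut}, $\fn(q(F)u)=F$ for all $u\in\bigcup H_m$. Hence $q(F)$ is the projector onto the $G$-fixed vectors, and $PQ=PQ\,q(F)=q(F)$ is self-adjoint. \hfill$\square$

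\sm

{\bf\punct Proof of Theorem \ref{th:field}.b.}
Denote $D_t:=(1+tN)D(N')(1-tN)$.

\begin{lemma}
\label{l:three}
If a subgroup $U$ contains $D_t$ for three values $t\in O$ with distinct residues, then it contains $D_t$ for all $t\in O$.
\end{lemma}

{\sc Proof.} We may assume that the values are $0$, $s$, $s'$. If $c=0$, then $D_t=D(N'+t[N,N'])$, where $N'$ and $[N,N']$ lie in one flat space, and the claim is clear.

Let $c\ne0$. Put $c_1=c$ if $|c|<1$, and $c_1=1$ otherwise. By (\ref{eq:gauss}),
\begin{equation}
x_+(t)\,x_-(b)\,x_+(-t)=x_-(b/\lambda)\,h(\lambda)\,x_+\bigl(t(\lambda^{-1}-1)\bigr),\qquad\lambda=1+tb.
\label{eq:conj}
\end{equation}
So for each unit $\lambda\in1+c_1O$ and for $t=s,s'$, the group $U$ contains $h(\lambda)x_+(t(\lambda^{-1}-1))$. Hence it contains the elements $x_+((s-s')(\lambda^{-1}-1))$, and these generate $x_+(c_1O)$. If $|c|\ge1$, then $U\supset D(N)$ and we are done. If $|c|<1$, then $U$ also contains $h(1+cO)$, and (\ref{eq:conj}) shows that it contains every $D_t$. \hfill$\square$

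\sm

By part a), the algebra $\cM$ is commutative, so $R(N)=P(N)$. By (\ref{eq:R}), each $D(N)$-fixed section of $\tau_\rho$ is supported by $\{U\supset D(N)\}$. Therefore $\tau_\rho$ is cuspidal.

Conversely, let $\tau$ be cuspidal. Let $\Pi^\circ$ be the spectral measure of $\rho=\Ind\tau$ given by multiplication by indicator functions. We must show that $\Pi^\circ=\Pi$.

Let $\cN_0\subset\cN$ be the countable set of $G_0$-conjugates of the matrices $aE_{12}$, where $a$ ranges in a countable dense subset of $F$. An arbitrarily small conjugation turns any disc into some $D(N')$, $N'\in\cN_0$. So an elementary open subgroup is topologically generated by the discs of this form that it contains.

Let $f$ be a $D(N)$-fixed vector. The finite measure $\nu=\|\Pi^\circ(\cdot)f\|^2$ is $D(N)$-invariant. Fix $N'\in\cN_0$. Let $Y_t$ be the set of all $U$ that contain $D_t$ but do not contain all the $D_s$, $s\in O$. The sets $Y_t$ have equal measures. If $t$ ranges in an infinite set with distinct residues, then by Lemma \ref{l:three} each $U$ belongs to at most two of them. Hence $\nu(Y_0)=0$.

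This holds for every $N'\in\cN_0$, so $D(N)$ normalizes $\nu$-almost every $U$. Then $f(U)\in H_U$ is $D(N)$-fixed, and cuspidality forces $U\supset D(N)$ for $\nu$-almost every $U$. Thus
$$\Pi^\circ\{U\supset D(N)\}=P(N)=\Pi\{U\supset D(N)\}.$$
For $N\in\cN_0$ these sets form a countable family separating elementary open subgroups. Therefore $\Pi^\circ=\Pi$ and $\tau_\rho\simeq\tau$. Theorem \ref{th:main} completes the proof. \hfill$\square$

\sm

{\bf\punct An example.\label{ss:example}}
Let $F=\C_p$, $n<\infty$. For an ultrametric norm $\eta$ on $F^n$ let $U_\eta$ be generated by the discs preserving $\eta$. These are the $D(vw)$ with $\eta(v)\eta^*(w)\le1$, where $\eta^*$ is the dual norm. Since the value group is dense, an element $g\in\wh U_\eta$ preserves $\eta(v)\eta^*(w)$ whenever $wv=0$. Any two columns are killed by a common nonzero row, so $g$ multiplies $\eta$ by a constant. The constant is $1$, because $\det g=1$.

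Thus every disc of $\wh U_\eta$ lies in $U_\eta$, and all bundles over such subgroups are cuspidal. Take Lebesgue measure on the norms $\max_j r_j|v_j|$, $r_j>0$, together with its $G_0$-translates. Diagonal matrices act on these norms, taken up to a factor, by a dense group of translations. So we get an ergodic measure class on $\fU$ without atoms, and the representation of $G$ in its $L^2$ is irreducible.

\section{Projective representations}
\label{s:proj}

It remains to prove Theorem \ref{th:proj}. We use the standard passage from $\rho$ to the ordinary representation $\rho\otimes\overline\rho$, which acts on Hilbert--Schmidt operators by conjugation. Let $U$ be an elementary subgroup. Denote by $P_U$ the projector onto the $U$-fixed vectors of $\rho\otimes\overline\rho$. It belongs to the algebra $\cM$ of that representation. Denote by $\wh P_U\in\rho(U)''$ the projector in $H$ onto the closed span of all finite-dimensional $U$-invariant subspaces.

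\begin{lemma}
\label{l:support}
Let $T\ge0$ be a Hilbert--Schmidt operator and $T'=P_UT$. Then $T'\ge0$, and
$$\wh P_U\,\overline{\im T}\subset\overline{\im T'}\subset\wh P_UH.$$
\end{lemma}

{\sc Proof.} The operator $T'$ is a limit of convex combinations of conjugates of $T$, so $T'\ge0$. It is compact and commutes with $\rho(U)$, which gives the second inclusion.

The space $\ker T'$ is $U$-invariant. So $\wh P_U\ker T'$ is the closed span of the finite-dimensional invariant subspaces $L\subset\ker T'$. The projector $p_L$ onto such $L$ is fixed by $P_U$, hence $\tr Tp_L=\tr T'p_L=0$ and $L\subset\ker T$. Thus $\wh P_U\ker T'\subset\ker T$. Passing to orthogonal complements, we get the first inclusion. \hfill$\square$

\sm

{\sc Proof of Theorem \ref{th:proj}.} Consider the von Neumann algebra generated by all $\wh P_U$. We take its center, and we let $\wh Z_m$ be the central support of $\wh P_{K_m}$. For a projector $T$ of rank one we have $P_{K_m}T\to T$. Hence $\wh P_{K_m}\to1$ and $\wh Z_m\to1$.

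Let $L$ be a finite-dimensional $K_m$-invariant subspace. By Lemma \ref{l:support}, the space $\wh P_{U_1}\cdots\wh P_{U_r}L$ lies in the closure of the image of $P_{U_1}\cdots P_{U_r}p_L$. By Theorem \ref{th:estimate} this operator is $K_{\ell(m)}$-fixed. Therefore $\wh Z_m\le\wh P_{K_{\ell(m)}}$.

Suppose that $\wh Z_m=1$. Each disc $D(bE_{23})$ is conjugate by a diagonal matrix to a subgroup of $K_{\ell(m)}$. So its eigenvectors span the space of $\rho\otimes\overline\rho$. By Lemma \ref{l:flat}.a with $b=\vp^{-j}a$, in this representation
$$P(\vp^jE_{12})\le P(aE_{13})\qquad\text{for all $j$ and all $a\in A$}.$$
The left side tends to $1$ as $j\to\infty$. So all $e_{13}(a)$, and hence all $e_{ij}(a)$, act trivially in $\rho\otimes\overline\rho$. This means that they act in $H$ by scalars. \hfill$\square$

\end{document}
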